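\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Linear scaling without a gap:
error bounds for quantum simulations of C$_{60}$ impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error bounds for O($N$) tight binding molecular dynamics which require neither an energy gap nor a finite electronic temperature, and which therefore hold while bonds break in a collision of C$_{60}$ with a surface. For any smooth distribution of the nuclei, the force on an atom is determined by the atoms within a distance $R$ up to a mean error O($1/R$), and this rate is optimal. When the nuclei are wave packets of arbitrary fixed width, a stochastic algorithm follows every atom of the exact trajectory to accuracy $\varepsilon$ in $N(\varepsilon^{-1}\ln N)^{2+o(1)}$ operations. An impact on a substrate of any size, insulating or metallic, can then be computed in $\varepsilon^{-5-o(1)}$ operations. The results apply to non-self-consistent Hamiltonians at fixed chemical potential.
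\end{abstract}

\maketitle

The ability of C$_{60}$ to survive energetic collisions with solids~\cite{Beck} has prompted many atomistic simulations of fullerene impacts, based on semiempirical quantum mechanical (QM) forces~\cite{Blaudeck} or on classical potentials~\cite{Classical}. Galli and Mauri~\cite{GM} combined QM forces with a large cell by using a localized orbital method~\cite{MG}, whose cost is linear in the number of atoms $N$. Their tight binding molecular dynamics (TB-MD) runs with 1140 atoms showed that, as the incident energy grows, C$_{60}$ rebounds intact from diamond(111), forms bonds with it as a damaged cage, or breaks up. They thereby demonstrated that O($N$) methods make such simulations feasible.

The accuracy of these methods during a collision is a separate question. In Ref.~\cite{GM} the localization was tested on equilibrium geometries, where it changed the C$_{60}$ bond lengths by up to 5\%. The cell size was justified by the return time of the shock wave. Neither test bounds the error of a trajectory along which bonds break and levels may cross the Fermi energy. Moreover graphite, the substrate of the experiments used for comparison, has no gap to begin with.

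Existing theory does not cover this situation. Forces are exponentially local, and polynomial expansions converge exponentially, if the electronic temperature $T_e$ is positive or the Fermi level lies in a gap, possibly containing defect levels~\cite{CO,OTC,TCO}. These bounds degenerate when both $T_e$ and the gap vanish. For metals at $T_e=0$, Wang {\it et al.}~\cite{Wang} derived algebraic error laws for a stochastic O($N$) method from the decay of the density matrix of a periodic solid. The recent analyses of stochastic density functional theory concern fixed nuclei. That of Cai and Lindsey~\cite{CL} pays a power of $1/T_e$ per iteration, and that of Quan and Chen~\cite{QC} removes the temperature dependence of the cost, at $T_e>0$, by multilevel sampling of the polynomial order. We know of no error bound for the forces or the trajectories which is uniform in $N$, in the gap and in $T_e$.

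In this Letter we derive such bounds. We show that a spread in the nuclear positions, however small, is enough to make the forces local [Eq.~(\ref{local})] and the force constants almost summable [Eq.~(\ref{hess})]. From these two facts we obtain a nearly linear scaling algorithm with a guaranteed error for each atom [Eq.~(\ref{cost})], and a bound on finite size effects [Eq.~(\ref{size})]. The work is analytical, and no simulations are reported.

We consider $N$ atoms of finitely many species, with coordinates $x=(x_\alpha)$, $\alpha=1,\dots,3N$, and masses $M_\alpha\ge M$. We write $|x|=\max_\alpha|x_\alpha|$. The Hamiltonian $H(x)$ is a real orthogonal two-centre TB matrix, with constant on-site terms and a finite hopping range, which is our unit of length. The chemical potential is fixed, as in Refs.~\cite{CO,OTC}, and is our zero of energy. The energy and the forces are
\begin{equation}
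E(x)=\Tr f(H(x))+E_{\rm rep}(x),\qquad F_\alpha=-\partial_\alpha E .
\end{equation}
Here $f(\lambda)=2\min(\lambda,0)$ at $T_e=0$. At any $T_e$, $f'$ is twice the Fermi function and we set $f(0)=0$. We only use that $f'$ is nonincreasing and lies in $[0,2]$.

A configuration is called {\it regular} if all interatomic distances exceed a fixed $d>0$. We make two assumptions on regular configurations. (i) The hopping functions have Lipschitz gradients. The repulsive force has range at most 2, and is bounded and Lipschitz in the norm $|x|$, uniformly in $N$. (ii) The hopping functions are built from finitely many arithmetic operations, exponentials, logarithms and case distinctions by inequalities. Both hold for the carbon model of Xu {\it et al.}~\cite{Xu} used in Ref.~\cite{GM}, with a smooth cutoff and without the Hubbard term.

Throughout, $C$ denotes constants which depend on the model and on $d$, but not on $N$, $T_e$ or the configuration. Each atom has a bounded number of neighbors. Thus we can choose the unit of energy so that $\|H\|\le1/2$, and
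\begin{equation}
\|\partial_\alpha H\|_1\le C,\qquad
\sum_\beta\|\partial_\alpha\partial_\beta H\|_1\le C,\qquad
\Big\|\sum_\beta s_\beta\,\partial_\beta H\Big\|\le C\quad(|s_\beta|\le1),
\label{basic}
\end{equation}
where $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm.

At $T_e=0$ the force jumps when a level crosses zero, so no continuous approximation can converge to it uniformly. We therefore average over the nuclei. An {\it ensemble} is a Lipschitz probability density $\rho(x)$ of compact support which vanishes outside the regular configurations. We denote its averages by $\langle\cdot\rangle$ and measure its roughness by
\begin{equation}
\kappa=1+\max_\alpha\int|\partial_\alpha\rho|\,dx .
\end{equation}
For point nuclei in thermal equilibrium, with smooth walls enforcing confinement and regularity, $\kappa-1$ is the largest mean modulus of a force component (walls included) divided by the thermal energy. For wave packets centred at $x$ we take $\rho_x(y)=\prod_\alpha w(y_\alpha-x_\alpha)$, with $w(s)=\sigma^{-1}\cos^2(\pi s/2\sigma)$ on $|s|\le\sigma$. Then $\kappa=1+2/\sigma$ for every $x$ and $N$, however far from equilibrium the system is.

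To approximate $f$ we use the kernel polynomial method~\cite{KPM}. Let $g(\theta)=f(\cos\theta)$ and $p_n(\cos\theta)=(K_n*g)(\theta)$, where $K_n$ is the Jackson kernel of degree $n=2^L$. This kernel is even and nonnegative, has unit mass, and satisfies $\int_{-\pi}^{\pi}s^2K_n(s)\,ds\le C/n^2$~\cite{note1}. Since $|g'|\le2$, the polynomials $p_n$ converge uniformly to $f$, and $|p_n'|\le4/\sqrt3$ on $[-\frac12,\frac12]$. The total variation of $g'$ is at most 12, so that $\int|g(\theta+s)+g(\theta-s)-2g(\theta)|\,d\theta\le12s^2$. Integrating against $K_n$ gives $\int|g-K_n*g|\,d\theta\le C/n^2$. The increments $\phi_0=p_1$ and $\phi_l=p_{2^l}-p_{2^{l-1}}$ therefore obey
\begin{equation}
\int_0^{2\pi}|\phi_l(\cos\theta)|\,d\theta\le C\,4^{-l}.
\label{incr}
\end{equation}
Let $F^n$ be the force obtained with $p_n$ in place of $f$. Its electronic part, $-\Tr[p_n'(H)\partial_\alpha H]$, is a sum over closed paths of at most $n$ hops. Hence $F^n_\alpha$ depends only on the atoms within a distance $n+1$ of the displaced one. By Eq.~(\ref{basic}), $|F^n|\le C$.

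Before discussing the dynamics, we establish the estimate which replaces the gap. Let $G=(z-H)^{-1}$, with $z$ at a distance at least $\eta$ from $[-\frac12,\frac12]$. Pointwise one has only $\|\partial_\alpha G\|_1=\|G(\partial_\alpha H)G\|_1\le C/\eta^2$. However, if $x_\alpha$ runs over an interval $I$ of length at most 1, through regular configurations and with the other coordinates fixed, then
\begin{equation}
\int_I\|\partial_\alpha G\|_1\,dx_\alpha\le C/\eta .
\label{key}
\end{equation}

To prove this, let $s$ be the displacement from a point of $I$. Then $H(s)=H(0)+QW(s)Q^T$, where the columns of $Q$ are the $r\le C$ orbitals within a distance 2 of the moving atom, and $W$ is an $r\times r$ matrix. With $G_0=G(0)$ and $\Gamma=Q^TG_0Q$, Dyson's equation gives
\[
G(s)-G_0=G_0Q\,W(1-\Gamma W)^{-1}Q^TG_0 .
\]
The inverse exists because $\det(1-\Gamma W)=\det[z-H(s)]/\det[z-H(0)]$. Factor $G_0Q=UA_1$ and $Q^TG_0=A_2V^\dagger$, where $U$ and $V$ have $r$ orthonormal columns. We obtain
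\[
G(s)-G_0=UY(s)V^\dagger,\qquad Y(s)=A_1W(s)[1-\Gamma W(s)]^{-1}A_2 ,
\]
so that $\|\partial_sG\|_1\le\sum_{ab}|Y_{ab}'(s)|$. Let $u(s)$ be the real or imaginary part of an entry of $Y$. Since $\|G\|\le1/\eta$, any two values of $u$ differ by at most $2/\eta$.

It remains to count the oscillations of $u$. This function is given by one of a finite list of formulas of the type allowed in (ii). Its parameters are the positions of the neighbors, the ends of $I$, and the entries of $\Gamma$, $A_1$ and $A_2$. Their number is bounded: the rest of the solid affects only their values. We now use Wilkie's theorem that the real exponential field is o-minimal~\cite{Wilkie}, in the following standard form~\cite{vdD}. If a subset of $\mathbb R^k\times\mathbb R$ is defined by a first order formula in $+,\times,<,\exp$ and real constants, then there is an integer $\nu$ such that each of its sections, at fixed values of the first $k$ variables, has at most $\nu$ connected components. It follows that $\{u'>0\}$ and $\{u'<0\}$ each consist of at most $\nu$ intervals, with $\nu$ depending only on the model and on $d$. Thus $\int_I|u'|\,ds\le4\nu/\eta$, and summing over the $2r^2$ functions $u$ proves Eq.~(\ref{key}).

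Bounding the length of a curve by counting its oscillations is the idea of Spijker's lemma on rational functions~\cite{Spijker}. Here it takes the place of Wegner's bound on the density of states~\cite{Wegner}. That bound is difficult to obtain for random displacements~\cite{KLNS}, and it is false under our assumptions, since an isolated atom can have a level pinned at zero.

Equation (\ref{key}) implies, for every ensemble,
\begin{equation}
\langle\|\partial_\alpha G\|_1\rangle\le C\kappa/\eta .
\label{avg}
\end{equation}
Indeed, on a line parallel to the $\alpha$ axis the regular configurations form open intervals, at whose ends $\rho$ vanishes. Cut those longer than 1 into pieces of length between $1/2$ and 1. On each resulting interval $\sup_I\rho\le2\int_I\rho+\int_I|\partial_\alpha\rho|$. Multiply by the bound (\ref{key}), sum over the intervals, and integrate over the other coordinates.

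We transfer this estimate to the polynomials $\phi_l$ through
\[
\phi_l(H)=\oint\frac{dz}{2\pi i}\,\phi_l(z)\,G,\qquad
\phi_l'(H)=\oint\frac{dz}{2\pi i}\,\phi_l(z)\,G^2 ,
\]
on the ellipse $z=\cos(\theta+ia)$, $a=2^{-l}$. There either $|{\rm Im}\,z|\ge a/2$ or $|{\rm Re}\,z|\ge\sqrt3/2$, so we may take $\eta=a/3$. The function $e^{i2^l\theta}\phi_l(\cos\theta)$ is a polynomial in $e^{i\theta}$, and the mean modulus of a polynomial on a circle centred at the origin increases with the radius. Hence Eq.~(\ref{incr}) gives $\oint|\phi_l||dz|\le C4^{-l}$. Using the pointwise bound on $\partial_\alpha G$, Eq.~(\ref{avg}), and $\|\partial_\alpha G^2\|_1\le2\eta^{-1}\|\partial_\alpha G\|_1$, we find respectively
\begin{equation}
\|\partial_\alpha\phi_l(H)\|_1\le C,\qquad
\langle\|\partial_\alpha\phi_l(H)\|_1\rangle\le C\kappa\,2^{-l},\qquad
\langle\|\partial_\alpha\phi_l'(H)\|_1\rangle\le C\kappa .
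\label{three}
\end{equation}

Our first result concerns the exact forces on point nuclei. In every ensemble, for every atom and every $T_e\ge0$,
\begin{equation}
\langle|F_\alpha-F^n_\alpha|\rangle\le C\kappa/n .
\label{local}
\end{equation}
By the second bound in Eq.~(\ref{three}), the series $\sum_l\Tr\partial_\alpha\phi_l(H)$ converges locally in $L^1$. Since $\Tr p_n(H)\to\Tr f(H)$ uniformly, its sum is the derivative of the Lipschitz function $\Tr f(H)$ almost everywhere. Summing the same bound over $l>L$ gives Eq.~(\ref{local}). In particular $|F|\le C$ almost everywhere.

The rate $1/n$ cannot be improved by any local method. Consider a straight chain with one orbital per atom, zero on-site energy and first neighbor hopping, at $T_e=0$, with $k$ atoms on each side of a stretched central bond. Let the hopping function be equal to a constant $-\tau$ near the length of the ordinary bonds. Near the length of the central bond let it be $-\gamma$, with $\gamma>0$ and a nonzero slope. For small $\sigma$, only $\gamma$ varies within the wave packets. The end Green function of a half chain at $z=i\eta$ is $-ic_k$, where $c_0=0$ and $c_{j+1}=1/(\eta+\tau^2c_j)$. The central bond multiplies $\det(i\eta-H)$ by $1+\gamma^2c_k^2$. From $E-E_{\rm rep}=-\Tr|H|$ and $\pi|\lambda|=\int_0^\infty\ln(1+\lambda^2/\eta^2)\,d\eta$ we get
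\begin{equation}
\frac{\partial (E-E_{\rm rep})}{\partial\gamma}
=-\frac{4\gamma}{\pi}\int_0^\infty\frac{c_k^2}{1+\gamma^2c_k^2}\,d\eta .
\end{equation}
Let $k$ be even. The recursion is a decreasing map, so $c_{k+1}>c_k$ for all $\eta$. It also gives $c_{j+2}\le c_j+\eta/\tau^2$, whence $c_k\le k\eta/2\tau^2$. For $\eta\le\tau/(k+2)$ we thus have $\tau c_k\le1/2$ and $\tau c_{k+1}\ge2$. The axial forces on a central atom in the chains $k$ and $k+1$ then differ by at least ${\rm const}/k$, with the same sign throughout the packets. A method which sees only the atoms within a distance $R$ cannot distinguish the two chains once $k$ exceeds a fixed multiple of $R$. On one of them its error is at least ${\rm const}/R$.

We now turn to the collision. We treat the nuclei as rigid wave packets, in the spirit of Ref.~\cite{Heller}, whose centres obey Ehrenfest's equations
\begin{equation}
M_\alpha\ddot x_\alpha=\bar F_\alpha(x),\qquad \bar F(x)=\int F(y)\,\rho_x(y)\,dy .
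\label{dyn}
\end{equation}
The width $\sigma>0$ is arbitrary but fixed; zero point motion provides a natural value. The dynamics conserves energy and involves no smearing of the electronic occupations. We call its solution the exact trajectory. Let $\Omega_j$ be the set of $x$ such that every $y$ with $|y-x|\le j\sigma$ is regular. We assume that exact trajectories stay in $\Omega_2$ for $0\le t\le t_f$, that is, that atoms do not run into each other. From now on $C$ and the $o(1)$ terms may also depend on $\sigma$, $t_f$, $M$ and the largest initial speed.

Let $\bar F^n$ be the packet average of $F^n$. Equation (\ref{local}) gives $|\bar F-\bar F^n|\le C/n$ at {\it every} point of $\Omega_1$. A small force error is not sufficient, because a gapless system has long range force constants which might amplify it. Our second result limits this amplification: on $\Omega_1$,
\begin{equation}
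\max_\alpha\sum_\beta|\partial_\beta\bar F^n_\alpha|\le\Lambda_n,\qquad \Lambda_n=C(L+1).
\label{hess}
\end{equation}
To see this, fix a configuration and let $s_\beta$ be the sign of $\partial_\alpha\partial_\beta\Tr p_n(H)$. Almost everywhere,
\[
\sum_\beta|\partial_\alpha\partial_\beta\Tr p_n(H)|
=\Tr\Big[\partial_\alpha p_n'(H)\sum_\beta s_\beta\partial_\beta H\Big]
+\sum_\beta s_\beta\Tr[p_n'(H)\,\partial_\alpha\partial_\beta H].
\]
By Eq.~(\ref{basic}) this is at most $C\|\partial_\alpha p_n'(H)\|_1+C$. Averaging, and summing the third bound in Eq.~(\ref{three}) over $l\le L$, gives Eq.~(\ref{hess}); the repulsive term contributes a constant.

It follows, after enlarging $C$, that
\begin{equation}
|\bar F^n(x)-\bar F^n(y)|\le\Lambda_n|x-y|\qquad(x\in\Omega_2,\ y\in\Omega_1).
\label{lip}
\end{equation}
If $|x-y|\le\sigma$ we integrate along the segment, which lies in $\Omega_1$. Otherwise we use that the forces are bounded.

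Now let $x^n(t)$ evolve under $\bar F^n$ from the same initial data as $x(t)$, and set $\omega^2=\Lambda_n/M$. The deviation $\Delta=|x-x^n|$ satisfies $\Delta(t)\le\int_0^t(t-s)[\omega^2\Delta(s)+C/n]\,ds$. By iteration,
\begin{equation}
|x(t)-x^n(t)|\le Cn^{-1}e^{\omega t}\le Cn^{-1}e^{C\sqrt{L+1}}=n^{-1+o(1)} .
\label{traj}
\end{equation}
Once $n$ exceeds a constant this is below $\sigma$, so $x^n$ indeed remains in $\Omega_1$. Equation (\ref{traj}) bounds the worst atom and is uniform in $N$. It also shows that the exact trajectory is unique. The square root, which makes the amplification smaller than any power of $n$, arises because the equations are of second order; the same gain is used in kinetic theory~\cite{Miot}.

The force $\bar F^n$ need not be computed in full. At a configuration $y$, draw a displacement $\xi$ from $\prod_\alpha w(\xi_\alpha)$, a standard Gaussian vector $\zeta$ in orbital space, and a level $l\in\{0,\dots,L\}$ with probability $\pi_l\propto2^{-l}$. Then form
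\begin{equation}
X_\alpha=-\partial_\alpha\big[E_{\rm rep}+\pi_l^{-1}\zeta^T\phi_l(H)\zeta\big](y+\xi).
\label{est}
\end{equation}
The mean of $X$ is $\bar F^n(y)$. All $3N$ components are obtained in O($N2^l$) operations by differentiating the Chebyshev recursion in reverse~\cite{Wang}. The expected cost is therefore O($N(L+1)$), as compared with O($Nn$) for a single expansion of order $n$~\cite{note2}. Sampling the order at random is known~\cite{HAS}, as is its multilevel organization~\cite{Giles,QC}. What Eq.~(\ref{three}) adds is control of the noise at $T_e=0$, in any geometry.

For a symmetric matrix $A$, diagonalization and Minkowski's inequality give $\mathbb E|\zeta^TA\zeta|^q\le2^qq!\,\|A\|_1^q$. The first two bounds in Eq.~(\ref{three}) give $\langle\|\partial_\alpha\phi_l(H)\|_1^q\rangle\le C^q2^{-l}$. Since $\pi_l\ge2^{-l-1}$, the noise $Z=X-\bar F^n(y)$ obeys, for $y\in\Omega_1$ and all integers $q\ge2$,
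\begin{equation}
\mathbb E|Z_\alpha|^q\le q!\,C^q\sum_{l=0}^L\pi_l^{1-q}2^{-l}\le q!\,C^q(L+1)\,n^{q-2}.
\label{mom}
\end{equation}
Thus the variance, like the cost, grows only as $\ln n$.

The algorithm takes $n^2$ steps of length $h=t_f/n^2$ from the exact initial data. At the time $t_j=jh$ it draws a fresh sample $X^{j}$ at $y^j$ and sets
\[
v^{j+1}_\alpha=v^j_\alpha+hX^j_\alpha/M_\alpha,\qquad y^{j+1}=y^j+hv^{j+1}.
\]
Our third result is the following. Let $0<\varepsilon\le\sigma$, $0<\delta<1$ and $\chi=\ln(6N/\delta)$. With a suitable $n=(\chi/\varepsilon)^{1+o(1)}$, and with probability at least $1-\delta$, every coordinate and every velocity component is within $\varepsilon$ of the exact one at every step. The expected number of operations is
\begin{equation}
{\rm O}(Nn^2\ln n)={\rm O}\big(N(\chi/\varepsilon)^{2+o(1)}\big),
\label{cost}
\end{equation}
where $o(1)$ vanishes as $\chi/\varepsilon\to\infty$.

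For the proof, stop the algorithm and set the noise to zero if $y^j$ leaves $\Omega_1$. The noises $Z^j_\alpha$ are then martingale differences. We use Bernstein's inequality for martingales~\cite{Bern}: if the conditional absolute moments of order $q\ge2$ are at most $q!\,v_*b_*^{q-2}/2$, then with probability at least $1-2e^{-\chi}$ the first $J$ partial sums are all bounded in modulus by $\sqrt{2Jv_*\chi}+b_*\chi$. Equation (\ref{mom}) allows $v_*=C(L+1)$ and $b_*=Cn$. With $J=n^2$, a union bound over the $3N$ components shows that, with probability at least $1-\delta$,
\begin{equation}
h\max_k\Big|\sum_{j<k}Z^j\Big|\le C(L+1+\chi)/n .
\label{noise}
\end{equation}
On this event we compare
\[
y^k_\alpha=x_\alpha(0)+t_k\dot x_\alpha(0)+\frac{h}{M_\alpha}\sum_{j<k}(t_k-t_j)\,[\bar F^n_\alpha(y^j)+Z^j_\alpha]
\]
with the integral form of Eq.~(\ref{dyn}). Replacing $\bar F$ by $\bar F^n$ in the integral costs $C/n$. Replacing the integral by a sum costs $C\Lambda_nh$, by Eq.~(\ref{lip}) and the boundedness of the speeds. After summation by parts, the noise term is at most $t_f/M$ times the bound (\ref{noise}). Hence $\Delta_k=|y^k-x(t_k)|$ satisfies
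\[
\Delta_k\le b+\omega^2h\sum_{j<k}(t_k-t_j)\Delta_j,\qquad b=C(L+1+\chi)/n .
\]
Since $(\omega h)^2\sum_{i\ge1}ie^{-2i\omega h}=(\omega h)^2/(4\sinh^2\omega h)\le1/4$, induction gives $\Delta_k\le2be^{2\omega t_k}$. If this is at most $\sigma$, the same induction shows that the algorithm is never stopped. The same comparison for the velocities gives an error of at most $Cb+\omega^2t_f\max_k\Delta_k$. Both errors are bounded by $\chi\,n^{-1+o(1)}$, which proves the claim.

We finally consider the size of the cell. In a gapless system the electrons transmit forces over long distances, so the travel time of sound does not by itself bound the error. Take two systems which have the same atoms and initial data within a distance $R$ of the impact point, and which differ arbitrarily outside. Our fourth result is that their exact trajectories satisfy
\begin{equation}
|x_\alpha(t)-\tilde x_\alpha(t)|\le CR^{-1+o(1)}\qquad(t\le t_f)
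\label{size}
\end{equation}
for all atoms initially within $R/2$, and that the same holds for the velocities.

Each atom moves by at most $C$ during the run. Thus $\bar F^n_\alpha$ always equals the force in the isolated cluster of atoms which start within $\ell=n+C$ of the displaced one. Let $e_k(t)$ be the largest deviation among the atoms initially within $R-k\ell$ of the impact point. Then $e_0\le C$. Applying Eq.~(\ref{lip}) to these clusters, and Eq.~(\ref{local}) to the two full systems, we get
\[
e_k(t)\le\int_0^t(t-s)[\omega^2e_{k-1}(s)+C/n]\,ds .
\]
We iterate this inequality, as in propagation bounds for anharmonic lattices~\cite{MPPT}, and find
\[
e_L(t)\le C\frac{(\omega t)^{2L}}{(2L)!}+\frac Cn\cosh\omega t\le\frac Cn\,e^{2\omega t},
\]
because $(\omega t)^{2L}/(2L)!\le4^{-L}e^{2\omega t}$. Choosing the largest $n=2^L$ with $(L+1)\ell\le R/2$ gives $n\ge R/(C\ln R)$ for large $R$, and hence Eq.~(\ref{size}). Integrating the force difference once gives the bound on the velocities.

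A cell of radius $R=\varepsilon^{-1-o(1)}$ is therefore sufficient for a substrate of any size. It contains O($R^3$) atoms, so that by Eq.~(\ref{cost}) the whole impact costs $\varepsilon^{-5-o(1)}$ operations at fixed $\delta$. In Ref.~\cite{GM} the three impact regimes are distinguished by the network of bonds, defined by a cutoff distance of 1.9~\AA. At any step at which no exact distance lies within $2\sqrt3\,\varepsilon$ of this cutoff, a calculation of accuracy $\varepsilon$ returns the exact network in the impact region. It also gives the kinetic energy of the centre of mass of the molecule to O($\varepsilon$). Both statements hold whether the cage rebounds, binds or breaks.

The scope of these results should be kept in mind. They concern the scheme (\ref{est}); they do not bound the error of the localized orbital runs of Ref.~\cite{GM}, and we have not recomputed the threshold energies found there. The Hubbard term of that work, and the constraint of a fixed electron number, are not covered. Equation (\ref{local}) applies to point nuclei, but the dynamical bounds require $\sigma>0$ and deteriorate as $\sigma\to0$ or $t_f\to\infty$. The constants have not been evaluated and may be large. When a gap or a substantial $T_e$ is present, the exponential bounds of Refs.~\cite{CO,OTC,TCO} are stronger than Eq.~(\ref{local}).

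In summary, we have shown that TB forces are local on average without any assumption on the spectrum, with an optimal error O($1/R$), and that their errors are amplified by less than any power of the range. For nuclear wave packets this yields a nearly linear scaling simulation in which every atom follows the exact trajectory to a prescribed accuracy. The cost of computing a fullerene impact to that accuracy is independent of the size of the substrate, of its gap, and of the electronic temperature.

\begin{thebibliography}{99}
\bibitem{Beck} R. D. Beck {\it et al.}, J. Phys. Chem. {\bf 95}, 8402 (1991).
\bibitem{Blaudeck} P. Blaudeck {\it et al.}, Phys. Rev. B {\bf 49}, 11409 (1994).
\bibitem{Classical} X. Hu, K. Albe, and R. S. Averback, J. Appl. Phys. {\bf 88}, 49 (2000); E. B. Halac {\it et al.}, Phys. Rev. B {\bf 71}, 115431 (2005).
\bibitem{GM} G. Galli and F. Mauri, Phys. Rev. Lett. {\bf 73}, 3471 (1994).
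\bibitem{MG} F. Mauri and G. Galli, Phys. Rev. B {\bf 50}, 4316 (1994).
\bibitem{CO} H. Chen and C. Ortner, Multiscale Model. Simul. {\bf 14}, 232 (2016); H. Chen, J. Lu, and C. Ortner, arXiv:1607.06850.
\bibitem{OTC} C. Ortner, J. Thomas, and H. Chen, arXiv:1906.11740. See also H. Chen, J. Feng, C. Ortner, and J. Thomas, arXiv:2501.01188.
\bibitem{TCO} J. Thomas, H. Chen, and C. Ortner, arXiv:2106.12572.
\bibitem{Wang} Z. Wang, G.-W. Chern, C. D. Batista, and K. Barros, J. Chem. Phys. {\bf 148}, 094107 (2018).
\bibitem{CL} Y. Cai and M. Lindsey, arXiv:2504.15816.
\bibitem{QC} X. Quan and H. Chen, arXiv:2512.04860.
\bibitem{Xu} C. H. Xu, C. Z. Wang, C. T. Chan, and K. M. Ho, J. Phys.: Condens. Matter {\bf 4}, 6047 (1992).
\bibitem{KPM} A. Wei{\ss}e, G. Wellein, A. Alvermann, and H. Fehske, Rev. Mod. Phys. {\bf 78}, 275 (2006). For polynomial expansions in TB-MD see S. Goedecker and L. Colombo, Phys. Rev. Lett. {\bf 73}, 122 (1994); A. F. Voter, J. D. Kress, and R. N. Silver, Phys. Rev. B {\bf 53}, 12733 (1996).
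\bibitem{note1} This follows from $\int K_n(s)\cos s\,ds=\cos[\pi/(n+2)]$ and $s^2\le\pi^2(1-\cos s)/2$ for $|s|\le\pi$.
\bibitem{Wilkie} A. J. Wilkie, J. Am. Math. Soc. {\bf 9}, 1051 (1996).
\bibitem{vdD} L. van den Dries, {\it Tame Topology and O-minimal Structures} (Cambridge University Press, 1998), Chap. 3.
\bibitem{Spijker} M. N. Spijker, BIT {\bf 31}, 551 (1991).
\bibitem{Wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{KLNS} F. Klopp, M. Loss, S. Nakamura, and G. Stolz, arXiv:1007.2483.
\bibitem{Heller} E. J. Heller, J. Chem. Phys. {\bf 75}, 2923 (1981).
\bibitem{Miot} E. Miot, Commun. Math. Phys. {\bf 346}, 469 (2016).
\bibitem{note2} We count as one operation an arithmetic operation on real numbers, the drawing of a random number, or the evaluation of a hopping function, of a repulsive site term, or of their derivatives. The Chebyshev coefficients do not depend on the configuration and are taken as tabulated.
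\bibitem{HAS} I. Han, H. Avron, and J. Shin, arXiv:1802.06355.
\bibitem{Giles} M. B. Giles, Oper. Res. {\bf 56}, 607 (2008); C.-H. Rhee and P. W. Glynn, Oper. Res. {\bf 63}, 1026 (2015).
\bibitem{Bern} S. Boucheron, G. Lugosi, and P. Massart, {\it Concentration Inequalities} (Oxford University Press, 2013), Theorem 2.10. The martingale form follows by applying its bound on the moment generating function conditionally, and then the maximal inequality for nonnegative supermartingales.
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, and L. Triolo, J. Stat. Phys. {\bf 19}, 499 (1978).
\end{thebibliography}

\end{document}
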